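# Real Sums-of-Squares Formulas below the Hurwitz–Radon Sizes

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let $N$ be a multiple of the Hurwitz–Radon dimension $\delta(r)$. For fixed $j\ge1$ and large $r$, we prove that a real sums-of-squares formula of size $[r,s,N-2j]$ exists if and only if $s\le N-2j\lceil r/2\rceil+(j-1)(j+2)$. This solves the Hurwitz problem for infinite families of sizes that the obstructions to nonsingular bilinear maps cannot reach. It also settles the optimality conjecture of Lenzhen, Morier-Genoud and Ovsienko: exactly three of their families are optimal.

**Contents.** 1. Introduction · 2. Formulas and Clifford modules · 3. Approximate embeddings · 4. The optimal sizes · 5. A remark on complex coefficients · Appendix A. Proof of Theorem 4.1

## 1. Introduction

A *formula of size* $[r,s,n]$ is an identity
$$(x_1^2+\dots+x_r^2)(y_1^2+\dots+y_s^2)=z_1^2+\dots+z_n^2,$$
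where the $z_k$ are bilinear in $x$ and $y$. Coefficients are real unless stated otherwise. In 1898 Hurwitz asked which sizes occur. Equivalently, one seeks the least possible $n$, denoted $r*s$. By the Hurwitz–Radon theorem, a formula of size $[r,N,N]$ exists exactly when $N$ is divisible by a certain power of two $\delta(r)$. One has $\delta(r)\ge2^{(r-2)/2}$ and $\delta(2q)\mid 2^q$. See [Sh] for this theorem and for the history of the problem.

Lam and Yiu [LY] solved the problem for $n-s\le5$. Many further formulas have been obtained by restricting the Hurwitz–Radon formulas to subspaces; cf. [Yu], [LMO], [HHZ]. Proving such formulas optimal meets two difficulties. First, the usual topological obstructions apply to all nonsingular bilinear maps, and these exist whenever $n\ge r+s-1$. Second, a competing formula need not be a restriction of a Hurwitz–Radon formula; see [Zh].

In this paper we treat all formulas for which $n$ lies a bounded distance below a multiple of $\delta(r)$. Put
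$$\kappa_r(j)=2j\lceil r/2\rceil-(j-1)(j+2)\qquad(j\ge1).$$

**Theorem 4.2.** *Fix $j\ge1$ and $\theta>0$. For all sufficiently large $r$ and all positive multiples $N$ of $\delta(r)$:*

*i. A formula of size $[r,s,N-2j]$ exists if and only if $s\le N-\kappa_r(j)$.*

*ii. A formula of size $[r,s,N-2j+1]$ has $s<N-(j-\theta)r$.*

The extremal formulas in (i) have $n-s\sim jr$, so the theorem applies with $n-s$ an arbitrarily large multiple of $r$. It gives the following values of the Hurwitz function.

**Corollary 4.3.** *For fixed $j$ and $\theta$, large $r$, and $N$ as above,*
$$r*(N-a)=N-2j\qquad\text{whenever}\quad\kappa_r(j)\le a\le(j+1-\theta)r.$$

A size is *optimal* if neither $r$ nor $s$ can be increased and $n$ cannot be decreased. For $1\le\ell<k\le q$, Lenzhen, Morier-Genoud and Ovsienko [LMO, Theorem 1(i)] constructed integer formulas of size
$$\Big[\,2q,\ \ 2^q-2jq+4\tbinom k3+2k\ell,\ \ 2^q-2j\,\Big],\qquad j=\tbinom{k-1}2+\ell+1,\tag{1}$$
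and conjectured that these are optimal for large $q$. We include in (1), as the case $j=1$, the older family $[2q,2^q-2q,2^q-2]$ which they extend. Hu, Huang and Zhang [HHZ] improved some of the constructions, notably for $k$ close to $q$. We decide the conjecture for every fixed $j$.

**Corollary 4.4.** *Fix $j$ and let $q$ be large. Over $\mathbb R$ or over $\mathbb Z$, the size (1) is optimal if and only if $j\le3$. For every $j$ its third entry is minimal, and the largest possible second entry is $2^q-2jq+(j-1)(j+2)$.*

Our threshold for $r$ is not effective. When $N-n$ is odd, we determine the largest $s$ only up to an error $o(r)$.

The proof has two parts. We first show that a formula in this range is close to a restriction of a Hurwitz–Radon formula. We then prove a sharp isoperimetric inequality for subspaces of real Clifford modules, in a form that tolerates small errors. Complex conjugation is essential to the second part, where the extremal subspaces are built around a conjugate pair of pure spinors.

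Zhang and Zhu [ZZ] have shown that the Hurwitz problem depends on the field, using the size $[12,12,18]$. Theorem 4.2 also fails over $\mathbb C$.

Section 2 contains the construction and an estimate for Clifford modules. Section 3 compares an arbitrary formula with a Clifford module. The results above are proved in Section 4, and Section 5 discusses complex coefficients. The proof of the isoperimetric inequality occupies Appendix A.

## 2. Formulas and Clifford modules

We use the following conventions.

**a)** A formula of size $[r,s,n]$ is a family of maps $A(x)=\sum x_iA_i\colon V\to W$ between Euclidean spaces of dimensions $s$ and $n$, such that
$$A_i^TA_l+A_l^TA_i=2\delta_{il}.\tag{2}$$
For a unit vector $v$, the vectors $A_1v,\dots,A_rv$ are orthonormal.

**b)** A *Clifford module* is a Euclidean space $S=S^+\oplus S^-$ with anticommuting symmetric involutions $\gamma_1,\dots,\gamma_r$ that exchange $S^+$ and $S^-$. This is the same as a formula with $s=n$, so $\delta(r)\mid\dim S^\pm$. We put $\gamma(x)=\sum x_i\gamma_i$.

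**c)** The operator, Hilbert–Schmidt and trace norms are $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$. None is normalized. The symbol $\mathbb E_i$ denotes the average over $1\le i\le r$.

**d)** We put $m=\lceil r/2\rceil$ and $\sigma_k=(k-1)(k+2)/2$. Thus $\kappa_r(j)=2(jm-\sigma_j)$, and
$$\sigma_{k+l}=\sigma_k+\sigma_l+kl+1\qquad(k,l\ge1).\tag{3}$$

### 2.1. Restrictions

If $B\subset S^-$ and $U=\gamma(\mathbb R^r)B$, then $\gamma$ restricts to a formula from $S^+\ominus U$ to $S^-\ominus B$. This is the method of [Yu] and [LMO]. We choose $B$ according to Harper's ordering of the cube [Ha].

**Proposition 2.1.** *Suppose $\lfloor r/2\rfloor\ge\max(5,j)$ and $\delta(r)\mid N$. Then there is a formula of size $[r,N-\kappa_r(j),N-2j]$. If $r=2q$ and $N=2^q$, it can be chosen with integer coefficients.*

*Proof.* Take $\dim S^\pm=N$ and put $p=\lfloor r/2\rfloor$. On $S_{\mathbb C}$ consider $y_t=(\gamma_{2t-1}+\sqrt{-1}\,\gamma_{2t})/2$ for $1\le t\le p$. The operators $\bar y_ty_t=1-y_t\bar y_t$ are commuting projections. Let $\beta\in S^-_{\mathbb C}$ be a common eigenvector. After exchanging some $y_t$ with $\bar y_t$, we have $y_t\beta=0$ for all $t$.

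Let $B_+$ be spanned by $\beta$ and the vectors $\bar y_1\bar y_t\beta$ with $2\le t\le j$. Then $\gamma(\mathbb C^r)B_+$ is spanned by the vectors $\bar y_u\beta$ and $\bar y_1\bar y_t\bar y_u\beta$, together with $\gamma_rB_+$ if $r$ is odd. Its dimension is at most
$$p+(j-1)(p-2)-\tbinom{j-1}2+j(m-p)=jm-\sigma_j.$$
The operator $\sum\bar y_ty_t$ has eigenvalues at most $2$ on $B_+$ and at least $p-2$ on $\overline{B_+}$. Hence $B_+\oplus\overline{B_+}$ is the complexification of a real subspace $B$ of dimension $2j$, and $\dim U\le\kappa_r(j)$.

For the integer version, regard $S=\Lambda(\mathbb C^q)$ as a real space, with $S^-$ its even part. Let $x\in\mathbb C^q=\mathbb R^{2q}$ act by the sum of $x\wedge$ and its adjoint. Take for $B$ the complex span of $1$ and the $e_1\wedge e_t$ with $2\le t\le j$. The count is the same. In the basis $\{e_I,\sqrt{-1}\,e_I\}$, all matrices are integral and $B$ and $U$ are coordinate subspaces. ∎

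### 2.2. Averaging over the generators

For $Z\in\operatorname{End}S$, put $\Phi(Z)=\mathbb E_i\,\gamma_iZ\gamma_i$. The next estimate is an analogue of small-set expansion on the cube. Related bounds for Clifford monomials appear in [ACKK].

**Lemma 2.2.** *If $Z\ne0$ is positive semidefinite on $S^+$ or on $S^-$, and $K=\operatorname{tr}Z/\|Z\|_2$, then*
$$\|\Phi(Z)\|_2^2\le\frac{4\log(2K^2)}{r}\,\|Z\|_2^2 .$$

*Proof.* The maps $T_i(X)=\gamma_iX\gamma_i$ are commuting self-adjoint involutions of $\operatorname{End}S$. Let $u\in S^\pm$ be a unit vector and $P=uu^T$. For a set of indices $I$ we have $\langle P,T_IP\rangle=\langle u,\gamma_Iu\rangle^2$. This vanishes unless $4$ divides $|I|$, since otherwise $\gamma_I$ is odd or skew-symmetric. Therefore, for real $t$,
$$\Big\langle P,\prod_i(1+tT_i)P\Big\rangle=\Big\langle P,\prod_i(1+\sqrt{-1}\,tT_i)P\Big\rangle\le(1+t^2)^{r/2}.$$
With $T=\sum T_i$ and $t=\tanh\tau$, this gives $\langle P,e^{\tau T}P\rangle\le(\cosh2\tau)^{r/2}\le e^{r\tau^2}$.

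Diagonalize $Z$ and apply the triangle inequality to $e^{\tau T/2}Z$. We get $\langle Z,e^{\tau T}Z\rangle\le e^{r\tau^2}(\operatorname{tr}Z)^2$ for all real $\tau$. Put $\lambda=\|TZ\|_2/\|Z\|_2$. As $y\mapsto\cosh(\tau\sqrt y)$ is convex, Jensen's inequality yields
$$\tfrac12e^{\tau\lambda}\le\cosh\tau\lambda\le e^{r\tau^2}K^2 .$$
Now take $\tau=\lambda/2r$. ∎

## 3. Approximate embeddings

Throughout this section we consider a sequence of formulas with $r\to\infty$ and $c:=n-s=O(r)$. The letter $x$ denotes a unit vector of $\mathbb R^r$, and estimates are uniform in $x$. A sequence of operators is *tame* if its trace norm is $r^{O(1)}$.

Given Clifford modules $S$, a pair of contractions $\varphi\colon V\to S^+$ and $\psi\colon W\to S^-$ is *admissible* if
$$1-\varphi^T\varphi,\qquad1-\varphi\varphi^T,\qquad d(x):=\psi-\gamma(x)\varphi A(x)^T$$
are tame.

### 3.1. Existence of admissible pairs

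The following is a real, graded case of the stability theorem of Gowers–Hatami [GH] and De Chiffre–Ozawa–Thom [DOT]. The proof follows [DOT].

**Lemma 3.1.** *There are Clifford modules $S$ with an admissible pair. In particular, $n$ is within $r^{O(1)}$ of a multiple of $\delta(r)$.*

*Proof.* Extend each $A_i$ to an orthogonal map $\tilde A_i\colon\tilde V=V\oplus\mathbb R^c\to W$. On $H=\tilde V\oplus W$, put $H_i(v,w)=(\tilde A_i^Tw,\tilde A_iv)$. These are symmetric involutions. By (2), $H_iH_l+H_lH_i$ has rank at most $4c$ for $i\ne l$.

Let $G=\{\pm g_I\}$ be the group generated by $r$ anticommuting involutions, and put $f(\pm g_I)=\pm H_I$. Reordering a product takes at most $r^2$ transpositions, so
$$\|f(g)f(g')-f(gg')\|_1\le\eta:=8cr^2 .$$
Let $\rho$ be the right regular representation on $L^2(G,H)$, and let $J$ be the isometry $(Jh)(g)=f(g)h$. Then $\|J^T\rho(g)J-f(g)\|_1\le\eta$.

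The operator $Q=\mathbb E_g\,\rho(g)JJ^T\rho(g)^T$ commutes with $\rho$. It satisfies $0\le Q\le1$, $\operatorname{tr}Q=\dim H$ and
$$\operatorname{tr}Q^2=\mathbb E_g\|J^T\rho(g)J\|_2^2\ge\dim H-2\eta .$$
Its spectral projection $P$ for $[\frac12,1]$ thus has $\|P-Q\|_1\le4\eta$.

Grade $L^2(G,H)$ by the sum of the parities of $G$ and $H$. Then $S=\operatorname{im}P$ is a Clifford module with $\gamma_i=\rho(g_i)$, and $F=PJ\colon H\to S$ is a contraction preserving the grading. Since $\operatorname{tr}F^TF=\operatorname{tr}PQ$, both $1-F^TF$ and $1-FF^T$ have trace at most $4\eta$. Moreover
$$\|J^T\rho(g_i)J-F^T\gamma_iF\|_1\le\|(1-P)J\|_2^2\le4\eta .$$
Hence $\gamma_iF-FH_i=(1-FF^T)\gamma_iF+F(F^T\gamma_iF-H_i)$ has trace norm at most $9\eta$. Take $\varphi=F|_V$ and $\psi=F|_W$. ∎

### 3.2. Improving the pair

For $X\colon V\to S^+$, put $M_xX=\gamma(x)XA(x)^T$ and $M=\mathbb E_iM_{e_i}$. Like $\Phi$, the operator $M$ does not depend on the orthonormal basis $(e_i)$. For $i\ne l$, both $\gamma_i\gamma_l$ and $A_l^TA_i$ are antisymmetric in $(i,l)$. The signs cancel, and so
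$$M_x^*M_x=1,\qquad M_x^*M=M^*M_x.\tag{4}$$

**Lemma 3.2.** *If $Y\colon W\to S^-$ is tame, then $\|M^*Y\|_2\le r^{-1/5}\|Y\|_2+1$ for large $r$.*

*Proof.* We may assume $\|Y\|_2\ge1$. Write $|X|=(X^TX)^{1/2}$. Polar decomposition and Cauchy–Schwarz give
$$\operatorname{tr}(X^T\gamma_iYA_i)^2\le\operatorname{tr}\big(|X^T|\gamma_i|Y^T|\gamma_i\big)\operatorname{tr}\big(|X|A_i^T|Y|A_i\big).$$
The last factor is at most $\|X\|_2\|Y\|_2$. Averaging over $i$ gives $\|M^*Y\|_2^2\le\|\Phi(|Y^T|)\|_2\|Y\|_2$. Now apply Lemma 2.2, with $K=r^{O(1)}$. ∎

From now on assume $n\equiv-b\pmod{\delta(r)}$, with $b\ge0$ fixed. For large $r$, Lemma 3.1 forces
$$\dim S^-=n+b,\qquad a:=\dim S^+-s=b+c=O(r).$$
Put $\varepsilon(x)=\gamma(x)\psi A(x)-\varphi$.

**Proposition 3.3.** *There is an admissible pair such that:*

*i. $\|\varepsilon(x)\|_2=O(r^{3/10})$ and $\|1-\psi^T\psi\|_2=O(r^{3/10})$.*

*ii. $\mathbb E_i|\varepsilon(e_i)v|^2=o(1)$ uniformly for unit $v\in V$, and $\|1-\varphi^T\varphi\|=o(1)$.*

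*Proof.* **Step 1.** Let $\Delta(x)=1-A(x)A(x)^T$, a projection of rank $c$. Every pair satisfies
$$d(x)=\psi\Delta(x)+M_x\varepsilon(x),\qquad\varepsilon(x)=M_x^*d(x).\tag{5}$$
Given an admissible pair, define a new one by $\psi'=M\varphi$ and $\varphi'=M^*\psi'$. With $\bar d=\mathbb E_id(e_i)$, equation (4) gives
$$\varepsilon'(x)=M^*\big(\bar d-d(x)\big),\qquad\varphi'-\varphi=\mathbb E_iM_{e_i}^*\big(d(e_i)-\bar d\big).\tag{6}$$
So the new pair is admissible, and Lemma 3.2 shows that
$$\sup_x\|\varepsilon'(x)\|_2\le2r^{-1/5}\Big(\sqrt c+\sup_x\|\varepsilon(x)\|_2\Big)+1 .$$
After a bounded number of iterations, $\|\varepsilon(x)\|_2=O(r^{3/10})$. A further iteration preserves this bound.

**Step 2.** Take any admissible pair with this bound, and put $\bar\Delta=\mathbb E_i\Delta(e_i)$. Up to errors of Hilbert–Schmidt norm $O(r^{3/10})$,
$$1-\varphi^T\varphi=A_1^T(1-\psi^T\psi)A_1,\qquad\Phi(1-\varphi\varphi^T)=(1-\psi\psi^T)+\psi\bar\Delta\psi^T.\tag{7}$$
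Let $y=\|1-\psi\psi^T\|_2$. Comparing singular values gives
$$y^2=b+\|1-\psi^T\psi\|_2^2,\qquad\|1-\varphi\varphi^T\|_2^2=a+\|1-\varphi^T\varphi\|_2^2 .$$
The last two terms of (7) are positive semidefinite. By Lemma 2.2, each has Hilbert–Schmidt norm at most $r^{-2/5}(\sqrt a+y)+O(r^{3/10})$. Hence $y=O(r^{3/10})$, which proves (i). It follows also that $\|\bar\Delta\|_2=O(r^{3/10})$.

**Step 3.** Iterate once more. The vectors $A_lv$ are orthonormal, so (5) and (6) give
$$\mathbb E_i|\varepsilon'(e_i)v|^2\le\mathbb E_i\mathbb E_l|d(e_i)A_lv|^2\le\frac{2\|\bar\Delta\|_2}{\sqrt r}+\frac2r\sup_x\|\varepsilon(x)\|_2^2=o(1).$$
The new pair satisfies (i) by Step 2. Therefore $|\varphi'v|^2=\mathbb E_i|\psi'A_iv|^2+o(1)=1+o(1)$. ∎

Fix such a pair, and put $\Psi=M\varphi\colon W\to S^-$ and $\Pi=\Phi(\varphi\varphi^T)\in\operatorname{End}S^-$.

**Proposition 3.4.** *In operator norm, $\Psi A(x)=\Pi\gamma(x)\varphi+o(1)$ and $\Psi\Psi^T=\Pi^2+o(1)$.*

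*Proof.* We may take $x=e_1$. Let $v\in V$ and $z\in S^-$ be unit vectors, and put $u_i=\varphi^T\gamma_iz$. Using (2) for the terms $i\ne1$, we obtain
$$\langle\Psi A_1v,z\rangle=\mathbb E_i\langle A_1v,A_iu_i\rangle=-\mathbb E_i\langle A_iv,A_1u_i\rangle+O(1/r),$$
$$\langle\Pi\gamma_1\varphi v,z\rangle=\mathbb E_i\langle\gamma_1\varphi v,\gamma_i\varphi u_i\rangle=-\mathbb E_i\langle\gamma_i\varphi v,\gamma_1\varphi u_i\rangle+O(1/r).$$
The $\gamma_iz$ are orthonormal, so $\mathbb E_i|Xu_i|^2\le\|X\|_2^2/r$ for every operator $X$ defined on $V$. Apply this to $X=\varepsilon(e_1)$ and to $X=(1-\psi^T\psi)A_1$, and use Proposition 3.3. Both right-hand sides then equal $-\mathbb E_i\langle\psi A_iv,\psi A_1u_i\rangle+o(1)$.

The second assertion follows from the first, since $\Psi^T=\mathbb E_iA_i\varphi^T\gamma_i$. ∎

## 4. The optimal sizes

For $B\subset S^-$, let $\mu\colon\mathbb R^r\otimes B\to S^+$ denote Clifford multiplication. The following inequality is proved in Appendix A. For $\mathcal N_r=\ker\mu$ it bounds $\dim\gamma(\mathbb R^r)B$ from below.

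**Theorem 4.1.** *Along a sequence $r\to\infty$, let $S_r$ be Clifford modules and let $B_r\subset S_r^-$ have fixed dimension $b\ge1$. Let $\mathcal N_r\subset\mathbb R^r\otimes B_r$ be subspaces with $\|\mu|_{\mathcal N_r}\|\to0$. Then:*

*i. $\liminf r^{-1}\operatorname{codim}\mathcal N_r\ge\lceil b/2\rceil$.*

*ii. If $b=2j$, then $\operatorname{codim}\mathcal N_r\ge\kappa_r(j)$ for large $r$.*

**Theorem 4.2.** *Fix $j\ge1$ and $\theta>0$. For all sufficiently large $r$ and all positive multiples $N$ of $\delta(r)$:*

*i. A formula of size $[r,s,N-2j]$ exists if and only if $s\le N-\kappa_r(j)$.*

*ii. A formula of size $[r,s,N-2j+1]$ has $s<N-(j-\theta)r$.*

*Proof.* Existence is Proposition 2.1. Suppose that one of the bounds on $s$ fails along a sequence $r\to\infty$. Then Section 3 applies, with $b=2j$ or $b=2j-1$, and with $a=N-s$.

Let $P$ be the projection onto $\operatorname{im}\varphi$. By Proposition 3.3(ii), for large $r$ the projection $1-P$ has rank $a$, and $|Pu|\le2|\varphi^Tu|$ for all $u\in S^+$.

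Pass to a subsequence along which the $b+1$ smallest eigenvalues of $\Pi$ converge. Since $\Psi$ has rank at most $\dim S^--b$, Proposition 3.4 shows that at least $b$ of them tend to zero.

Suppose that $t$ of them tend to zero, and let $B$ be spanned by corresponding eigenvectors. Then
$$\|P\mu\|_2^2\le4\|\varphi^T\mu\|_2^2=4r\operatorname{tr}(\Pi|_B)=o(r).$$
So $P\mu$ has norm $o(1)$ on a subspace of codimension $o(r)$. Intersect this subspace with $\ker((1-P)\mu)$, which has codimension at most $a$. Theorem 4.1(i) gives
$$\liminf a/r\ge\lceil t/2\rceil.\tag{8}$$
Taking $t=b=2j-1$ proves (ii).

Now let $b=2j$ and $a<\kappa_r(j)$. Then (8) excludes $t=b+1$. Take $B$ as above with $t=b$, and let $P'$ be the projection onto $B^\perp=S^-\ominus B$. The restriction of $\Pi$ to $B^\perp$ has a uniformly bounded inverse. Put
$$\iota=(\Pi|_{B^\perp})^{-1}P'\Psi\colon W\to B^\perp .$$
By Proposition 3.4, $\iota\iota^T=1+o(1)$ and $\iota A(x)=P'\gamma(x)\varphi+o(1)$. Since $\dim W=\dim B^\perp$, we also have $\iota^T\iota=1+o(1)$. Thus $|P'\gamma(x)\varphi v|=1-o(1)$ uniformly for unit vectors $x$ and $v$.

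As $\varphi$ is a contraction, it follows that $\|(1-P')\gamma(x)\varphi\|=o(1)$. Hence $\|P\mu\|=o(1)$ on all of $\mathbb R^r\otimes B$. Theorem 4.1(ii), applied to $\ker((1-P)\mu)$, now gives $a\ge\kappa_r(j)$. This is a contradiction. ∎

**Corollary 4.3.** *For fixed $j$ and $\theta$, large $r$, and $N$ as above, $r*(N-a)=N-2j$ whenever $\kappa_r(j)\le a\le(j+1-\theta)r$.*

*Proof.* Apply Theorem 4.2(i) to $j$ and Theorem 4.2(ii) to $j+1$. ∎

### 4.1. An application

**Corollary 4.4.** *Fix $j$ and let $q$ be large. Over $\mathbb R$ or over $\mathbb Z$, the size (1) is optimal if and only if $j\le3$. For every $j$ its third entry is minimal, and the largest possible second entry is $2^q-2jq+(j-1)(j+2)$.*

*Proof.* The last sentence follows from Theorem 4.2 and Proposition 2.1.

When $j-1$ is replaced by $j$, the constant $4\binom k3+2k\ell$ in (1) increases by $2k$, while $(j-1)(j+2)$ increases by $2j$. Both constants are zero for $j=1$. We have $k=j$ for $j=2,3$, and $k<j$ for $j\ge4$. So the second entry of (1) is maximal exactly when $j\le3$.

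It remains to show that $2q$ cannot then be replaced by $2q+1$. If $\delta(2q+1)$ divides $2^q$, this follows from $\kappa_{2q+1}(j)>\kappa_{2q}(j)$. Otherwise $\delta(2q+1)\ge2^{q+1}$, and it follows from Lemma 3.1. ∎

**Example 4.5.** For large $q$, the sizes
$$[2q,\,2^q-2q,\,2^q-2],\qquad[2q,\,2^q-4q+4,\,2^q-4],\qquad[2q,\,2^q-6q+10,\,2^q-6]$$
are optimal. In the next one, $[2q,\,2^q-8q+16,\,2^q-8]$, the constant $16$ can be raised to $18$ and no further.

**Remark 4.6.** For $q\equiv3\pmod4$, Theorem 1(ii) in the arXiv version of [LMO] states that a size $[r,s,n]$ in (1) can be replaced by $[r+2,s-2,n]$. For $j=2$ and large $q$ this conflicts with Theorem 4.2. The construction there removes $4q$ basis vectors in that case. It therefore yields $s-4$, in agreement with our bound.

## 5. A remark on complex coefficients

Let $q\ge8$ be divisible by $4$. We construct a complex formula of size
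$$[2q,\ 2^q-4q,\ 2^q-6].$$
For large $q$ there is no real formula of this size, since $\kappa_{2q}(3)=6q-10$.

Let $\Lambda$ and $\Lambda'$ be two copies of $\Lambda(\mathbb C^q)$, paired so that their monomial bases are dual. Give $\Lambda\oplus\Lambda'$ the resulting hyperbolic form. Let $(u,u')\in R=\mathbb C^q\oplus\mathbb C^q$ act on $\Lambda$ by the sum of $u\wedge$ and contraction with $u'$, and on $\Lambda'$ by the transpose. This action is self-adjoint, with square $\sum u_iu_i'$.

Put $\omega=\sum_le_{2l-1}\wedge e_{2l}$ and $\beta_t=\exp(t\omega)$. Then $R\beta_t=\mathbb C^q\wedge\beta_t$, and
$$\langle\beta_t,\beta_{t'}\rangle=(1+tt')^{q/2},\qquad\langle e_i\wedge\beta_t,e_l\wedge\beta_{t'}\rangle=\delta_{il}(1+tt')^{q/2-1}.$$
Let $B$ be spanned by $\beta_0,\beta_1\in\Lambda$ and $\beta_0,\beta_{-2}\in\Lambda'$. These formulas show that $B$ has a two-dimensional radical, while $U=RB$ is nondegenerate of dimension $4q$.

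Take $U^\perp$ in the odd part and $B^\perp$ in the even part. The action induces a map $R\times U^\perp\to B^\perp/\operatorname{rad}B$ that multiplies the quadratic forms. The three spaces are nondegenerate, of dimensions $2q$, $2^q-4q$ and $2^q-6$, as required.

## Appendix A. Proof of Theorem 4.1

### A.1. The finite-dimensional inequality

We begin with a linear version of the first cases of Harper's inequality [Ha], obtained by the standard passage to leading monomials.

**Lemma A.1.** *Let $B$ be a subspace of dimension $k\ge1$ in a module over the Clifford algebra of $\mathbb C^d$. Then $\dim(\mathbb C^d\cdot B)\ge k\lceil d/2\rceil-\sigma_k$.*

*Proof.* Put $p=\lfloor d/2\rfloor$. We may assume that the module is a finite sum of copies of $\Lambda(\mathbb C^p)$. A hyperbolic basis acts by exterior products and contractions. If $d$ is odd, the remaining basis vector acts diagonally by signs.

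Order the monomials first by summand and then lexicographically. Let $\mathcal A$ be the set of the $k$ leading monomials of $B$. The *neighbours* of a monomial are those obtained by inserting or deleting one index, together with the monomial itself if $d$ is odd. Every neighbour of an element of $\mathcal A$ is a leading monomial of $\mathbb C^d\cdot B$.

We count neighbours by induction on $k$, the case $k=1$ being clear. If $\mathcal A$ meets several summands, use (3). Otherwise some index separates $\mathcal A$ into nonempty parts of sizes $k_0$ and $k_1$. The neighbours obtained without changing that index number at least
$$k(\lceil d/2\rceil-1)-\sigma_{k_0}-\sigma_{k_1}.$$
This suffices by (3), since $k_0k_1+1\ge k$. ∎

### A.2. Relations in an ultraproduct

Fix a nonprincipal ultrafilter on the given sequence of values of $r$. Statements about dimensions are understood to hold for almost all $r$ in its sense. Since the ultrafilter is arbitrary, it is enough to prove Theorem 4.1 in this sense.

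An *internal* subspace of a Hilbert space ultraproduct is an ultraproduct of subspaces. An internal operator is an ultraproduct of uniformly bounded operators. We use two elementary facts.

**a)** A closed subspace of finite codimension in an internal space is internal, with the same codimension for almost all $r$.

**b)** If an internal operator $T$ has a kernel of finite dimension $k$, then $\dim\ker T_r\le k$. If $T$ is bounded below by $\lambda>0$ on a closed subspace of codimension $k$, then $T_r$ has at most $k$ singular values below $\lambda/2$.

Let $\mathcal R$ be the ultraproduct of the spaces $\mathbb C^r$. It has a conjugation, a symmetric bilinear form $(x,y)$ and a Hermitian form $(\bar x,y)$. From now on $\perp$ refers to the bilinear form. The symbol $\ominus$, projections and orthonormality refer to the Hermitian form.

Let $\mathrm{Cl}$ be the algebraic Clifford algebra of $\mathcal R$, with $x^2=(x,x)$ and $x^*=\bar x$. By a *representation* we mean a unital $*$-representation of $\mathrm{Cl}$ on a Hilbert space $\mathcal H$. It satisfies
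$$|xh|^2+|\bar xh|^2=2|x|^2|h|^2.\tag{9}$$

Let $B$ be a finite-dimensional Hermitian space and let $\mathcal N\subset\mathcal R\otimes B$ be internal. A *solution* of $\mathcal N$ is a linear map $f$ from $B$ to a representation such that $\sum x_if(\beta_i)=0$ whenever $\sum x_i\otimes\beta_i\in\mathcal N$.

**Lemma A.2 (Splitting).** *Let $B'\subset B$, and let $\pi$ be the projection onto $\mathcal R\otimes B''$, where $B''=B\ominus B'$. Suppose that all internal subspaces of $\mathcal N\cap(\mathcal R\otimes B')$ have codimension at least $c'_r$ in $\mathbb C^r\otimes B'$. Suppose that all internal subspaces of $\pi\mathcal N$ have codimension at least $c''_r$ in $\mathbb C^r\otimes B''$. Then $\operatorname{codim}\mathcal N_r\ge c'_r+c''_r$.*

*If $B$ has a real structure and $\mathcal N$ and $B'$ are invariant under conjugation, only invariant subspaces need be tested.*

*Proof.* Let $\mathcal N_r^\epsilon$ be spanned by the singular vectors of $\pi|_{\mathcal N_r}$ with singular value at least $\epsilon$. For fixed $\epsilon>0$, the ultraproduct of the spaces $\pi\mathcal N_r^\epsilon$ lies in $\pi\mathcal N$. Hence $\dim\mathcal N_r^\epsilon\le r\dim B''-c''_r$. By a diagonal choice, this remains true for some sequence $\epsilon_r$ tending to zero along the ultrafilter.

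The spaces $\mathcal N_r\ominus\mathcal N_r^{\epsilon_r}$ project injectively to $\mathbb C^r\otimes B'$. The ultraproduct of their images lies in $\mathcal N$, so their dimension is at most $r\dim B'-c'_r$. Add the two bounds. All these constructions respect conjugation. ∎

**Lemma A.3.** *i. If $\mathcal N$ has a nonzero solution, it has one in an irreducible representation.*

*ii. Let $f$ be a solution in an irreducible representation, and put $F=B\ominus\ker f$. There are isotropic subspaces $L_r\subset\mathbb C^r$ of dimension $\lfloor r/2\rfloor$, with ultraproduct $L$, such that the projection $\mathcal N\to(\mathcal R\ominus L)\otimes F$ is compact.*

*Proof.* (i) Let $\mathfrak A$ be the $C^*$-completion of $\mathrm{Cl}$, and choose a basis of $B$, with $b$ elements. For $\xi\in\mathcal N$, let $t_\xi\in M_b(\mathfrak A)$ have the coordinates of $\xi$ as its first row and zeros elsewhere. The states vanishing on all $t_\xi^*t_\xi$ form a nonempty closed face of the state space, so one of them is pure. Its GNS representation is $\mathcal H^b$ with $\mathcal H$ irreducible, and its cyclic vector is a solution.

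(ii) Let $\beta_1,\dots,\beta_k$ be an orthonormal basis of $F$, with coordinate maps $X_i\colon\mathcal N\to\mathcal R$. Fix a unit vector $h\in\mathcal H$ and $\epsilon>0$. By von Neumann's density theorem, there are $z_i\in\mathrm{Cl}$ with $|z_if(\beta_l)-\delta_{il}h|<\epsilon$. They lie in the subalgebra generated by a finite-dimensional subspace $R_1\subset\mathcal R$.

Suppose that all $X_l\xi$ lie in $R_1^\perp$. This is a closed condition of finite codimension on $\xi\in\mathcal N$. Moving $z_i$ past these vectors gives $\sum_l(X_l\xi)z_if(\beta_l)=0$, and so $|(X_i\xi)h|=O(\epsilon)|\xi|$. For two such elements $\xi$ and $\xi'$, the Clifford relation applied to $h$ then gives
$$|(X_i\xi,X_l\xi')|=O(\epsilon)|\xi||\xi'| .$$
Hence these bilinear forms are compact. Setting $Q=\sum X_iX_i^*$, we conclude that $\bar QQ$ is compact.

The Hermitian operators $D_r=Q_r-\bar Q_r$ satisfy $\bar D_r=-D_r$, so their positive spectral subspaces are isotropic. Extend these to maximal isotropic subspaces $L_r$. Modulo compact operators, the positive part of $D$ equals $Q$. If $P_L$ is the projection onto $L$, then $(1-P_L)Q$ is therefore compact, and so is each $(1-P_L)X_i$. ∎

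**Proposition A.4.** *If $\dim B=k\ge1$ and $\mathcal N$ has an injective solution, then $\operatorname{codim}\mathcal N_r\ge km-\sigma_k$.*

*Proof.* We use induction on $k$. Take a nonzero solution $f$ in an irreducible representation $\mathcal H$. If $\ker f\ne0$, the result follows from Lemma A.2 with $B'=\ker f$, the induction hypothesis and (3).

So assume that $f$ is injective, and take $L$ from Lemma A.3. We may also assume $\dim\mathcal N_r\ge k\dim L_r$, since otherwise the codimension exceeds $km$.

**Step 1.** The projection $\mathcal N\to L\otimes B$ is bounded below on a closed subspace of finite codimension. By fact (b) and our assumption on dimensions, it has a bounded right inverse on a closed subspace of finite codimension in $L\otimes B$.

By compactness, there is then a closed subspace $L_0\subset L$ of finite codimension with the following property. For unit vectors $y\in L_0$ and $\beta\in B$, the space $\mathcal N$ contains an element
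$$y\otimes\beta+\zeta,\qquad\zeta\in(\mathcal R\ominus L)\otimes B,\quad|\zeta|\le1/(2k).\tag{10}$$

We claim that $f_t:=\bar y_t\cdots\bar y_1f$ is nonzero for every orthonormal family $y_1,\dots,y_t$ in $L_0$. Take $y=y_t$ in (10). All coordinates of this relation anticommute with $\bar y_1,\dots,\bar y_{t-1}$, so $f_{t-1}$ satisfies it. Letting $\beta$ run through an orthonormal basis gives
$$\|y_tf_{t-1}\|_2^2\le\frac1{2k}\|f_{t-1}\|_2^2 .$$
The claim follows from (9) by induction on $t$.

**Step 2.** For $E\subset\bar L$, let $E\mathcal H$ denote the algebraic span of the vectors $yh$ with $y\in E$. If $E$ is finite-dimensional, then $\mathcal H$ is a module over the matrix algebra $\mathrm{Cl}(E\oplus\bar E)$, hence is free over $\Lambda(E)$. Therefore
$$E\mathcal H\text{ is the kernel of the product of a basis of }E.\tag{11}$$

Among the closed subspaces $E\subset\bar L_0$ of finite codimension, choose one for which $B'=f^{-1}(E\mathcal H)$ has least dimension. By Step 1 and (11), $B'\ne B$.

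Let $E'\subset E$ be closed of finite codimension, and let $x\in\mathcal R$. Minimality gives $f(B')\subset(E'\cap x^\perp)\mathcal H$. Since $x$ anticommutes with $x^\perp$, we obtain
$$\mathcal R\cdot f(B')\subset E'\mathcal H.\tag{12}$$

**Step 3.** Put $B''=B\ominus B'$ and $l=\dim B''$, and let $\pi$ be as in Lemma A.2. The quadratic space $R_0=E^\perp/E$ is nondegenerate, of finite dimension $d=r-2\dim E_r$. Its Clifford algebra acts on $\mathcal H/E\mathcal H$, and $f$ embeds $B''$ in this module.

Let $\mathcal K=\pi\mathcal N\cap(E^\perp\otimes B'')$. By (12), the image of $\mathcal K$ in $R_0\otimes B''$ lies in the kernel of Clifford multiplication.

The map $\mathcal K\to R_0\otimes B''$ is injective. To see this, suppose that $\sum y_t\otimes\beta_t\in\pi\mathcal N$, with the $y_t\in E$ linearly independent. Apply (12) to a closed complement $E'$ of their span in $E$. We find that $\sum y_tf(\beta_t)\in E_1\mathcal H$ for some finite-dimensional $E_1\subset E'$. Multiply by the product of a basis of $E_1$ and of all $y_u$ with $u\ne t$. Then (11) gives $f(\beta_t)\in E\mathcal H$, so $\beta_t\in B'\cap B''=0$.

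Lemma A.1 now yields $\dim\mathcal K\le l\lfloor d/2\rfloor+\sigma_l$. If $\mathcal N''\subset\pi\mathcal N$ is internal, the kernel of its projection to $\bar E\otimes B''$ lies in $\mathcal K$. By fact (b),
$$\dim\mathcal N''_r\le l\dim E_r+l\lfloor d/2\rfloor+\sigma_l=l\lfloor r/2\rfloor+\sigma_l .$$
Thus $\operatorname{codim}\mathcal N''_r\ge lm-\sigma_l$. If $B'=0$ we are done. Otherwise apply Lemma A.2, the induction hypothesis for $B'$, and (3). ∎

### A.3. The real case

Complexify the data of Theorem 4.1, and identify each $B_r\otimes\mathbb C$ with $B=\mathbb C^b$ by a real orthonormal basis. The ultraproduct $\mathcal N$ is invariant under conjugation. It has an injective solution in the ultraproduct of the modules $S_r\otimes\mathbb C$.

We prove by induction on $b$ that every $\mathcal N$ with these two properties satisfies
$$\operatorname{codim}\mathcal N_r\ge(\lceil b/2\rceil-\theta)r\qquad\text{for each }\theta>0,$$
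and also $\operatorname{codim}\mathcal N_r\ge\kappa_r(b/2)$ when $b$ is even.

Take a nonzero solution $f$ in an irreducible representation, with kernel $K$ and rank $k$. Conjugating gives a solution $\bar f$ with kernel $\bar K$. Put
$$B'=K\cap\bar K,\qquad B''=B\ominus B',\qquad l=\dim B''\le2k .$$
Let $\mathcal N''\subset\pi\mathcal N$ be internal and invariant. Both $f$ and $\bar f$ restrict to solutions of $\mathcal N''$.

Apply Lemma A.3(ii) to $\mathcal N''$. Its projection to $\bar L\otimes F$ is compact. By conjugation, so is its projection to $L\otimes\bar F$. These two spaces are orthogonal for the Hermitian form, and their sum meets $\mathcal N''$ in a finite-dimensional space. Hence
$$\operatorname{codim}\mathcal N''_r\ge2k\lfloor r/2\rfloor-O(1)\ge(k-\theta/2)r .$$
Lemma A.2 and the induction hypothesis for $B'$ give
$$\operatorname{codim}\mathcal N_r\ge\Big(k+\Big\lceil\frac{b-l}2\Big\rceil-\theta\Big)r.\tag{13}$$
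As $l\le2k$, this proves the first bound.

Now let $b=2j$. If $l<2k$, then (13) gives a codimension of at least $(j+1-\theta)r$. For $\theta=\frac12$ and large $r$, this exceeds $\kappa_r(j)$.

If $l=2k$, then $K\ominus B'$ and $B\ominus K$ both have dimension $k$. The solution $\bar f$ is injective on the first, and $f$ is injective on the second. Lemma A.2 and Proposition A.4 therefore give
$$\operatorname{codim}\mathcal N''_r\ge2(km-\sigma_k)=\kappa_r(k).$$
This finishes the proof if $k=j$. Otherwise Lemma A.2, the induction hypothesis and (3) yield
$$\operatorname{codim}\mathcal N_r\ge\kappa_r(k)+\kappa_r(j-k)\ge\kappa_r(j).\qquad∎$$

## References

[ACKK] E. R. Anschuetz, C.-F. Chen, B. T. Kiani and R. King, *Strongly interacting fermions are non-trivial yet non-glassy*, arXiv:2408.15699.

[DOT] M. De Chiffre, N. Ozawa and A. Thom, *Operator algebraic approach to inverse and stability theorems for amenable groups*, Mathematika 65 (2019); arXiv:1706.04544.

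[GH] W. T. Gowers and O. Hatami, *Inverse and stability theorems for approximate representations of finite groups*, Sb. Math. 208 (2017).

[Ha] L. H. Harper, *Optimal numberings and isoperimetric problems on graphs*, J. Combin. Theory 1 (1966), 385–393.

[HHZ] Y.-Q. Hu, H.-L. Huang and C. Zhang, *$\mathbb Z_2^n$-graded quasialgebras and the Hurwitz problem on compositions of quadratic forms*, Trans. Amer. Math. Soc. 370 (2018); arXiv:1506.01502.

[LY] K. Y. Lam and P. Yiu, *Sums of squares formulae near the Hurwitz–Radon range*, Contemp. Math. 58, Part II (1987), 51–56.

[LMO] A. Lenzhen, S. Morier-Genoud and V. Ovsienko, *New solutions to the Hurwitz problem on square identities*, J. Pure Appl. Algebra 215 (2011); arXiv:1007.2337.

[Sh] D. B. Shapiro, *Compositions of Quadratic Forms*, de Gruyter Expositions in Mathematics 33, 2000.

[Yu] S. Yuzvinsky, *Orthogonal pairings of Euclidean spaces*, Michigan Math. J. 28 (1981), 131–145.

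[ZZ] C. Zhang and H. Zhu, *The Hurwitz sum-of-squares problem depends on the base field*, arXiv:2605.00590.

[Zh] J. Zhu, *On a conjecture of D. B. Shapiro*, arXiv:2606.10391.
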